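\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\clH}{{}^c\mathcal H}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
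\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\MHM}{MHM}
\DeclareMathOperator{\mult}{mult}

\title{Depth along the centers of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  We show that if $(X,B)$ is log canonical and $f:Y\to X$ is a resolution,
  then the depth of each sheaf $R^if_*\cO_Y$ is determined, by an exact
  formula, by its depth at the generic points of the non-klt centers. In
  particular, if these centers have dimension $\ge d$, then all of these
  sheaves have depth $\ge d$ at every closed point. This is the optimal form
  of a theorem of Alexeev and Hacon. We also answer their question on
  non-rational centers in the negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,B)$ be a complex log canonical pair and let $f:Y\to X$ be a
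resolution. Away from the non-klt centers, $X$ is Cohen-Macaulay (CM) and the
sheaves $R^if_*\cO_Y$, $i>0$, vanish. The purpose of this paper is to
determine how the depth of these sheaves varies along the centers.

We use the terminology of \cite{AH}. A coherent sheaf is $C_n$ if it has depth
$\ge n$ at all closed points of its support. The {\bf non-rational centers} of
$X$ are the closures of the associated points of the $R^if_*\cO_Y$, $i>0$.
They are non-klt centers, by \cite[1.2]{AH} and \cite{Kov11}. The main theorem
of Alexeev and Hacon \cite[1.5]{AH} says that if $\dim X\ge d+2$ and no
non-klt center has dimension $<d$, then $R^if_*\cO_Y$ is $C_{d+1-i}$ for $i>0$
and $X$ is $C_{d+2}$. The first bound weakens as $i$ grows, and it is empty for
$i>d$. They also ask \cite[1.6]{AH} whether it is enough to bound the
dimension of the non-rational centers.

\begin{definition}\label{def:centers}
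  A {\bf center} of $(X,B)$ is either a non-klt center or $X$ itself. Every
  scheme point $x\in X$ lies on a unique smallest center. We denote this
  center by $W_x$ and its generic point by $\eta_x$.
\end{definition}

Our main theorem replaces the estimates by an equality. As usual, the zero
module has depth $+\infty$.

\begin{theorem}\label{thm:main}
  Let $(X,B)$ be a log canonical pair, $f:Y\to X$ a resolution, and
  $F=R^if_*\cO_Y$ for some $i\ge0$. Then for every scheme point $x\in X$,
  \begin{equation}\tag{$\star$}\label{eq:formula}
    \depth F_x=\depth F_{\eta_x}+\dim\cO_{W_x,x}.
  \end{equation}
\end{theorem}

From this we obtain a stronger conclusion than that of \cite[1.5]{AH}, under a
weaker hypothesis.

\begin{theorem}\label{thm:bound}
  Let $(X,B)$ be a log canonical pair with $\dim X\ge d+2$. Suppose that the
  non-klt centers have dimension $\ge d-1$ and the non-rational centers have
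  dimension $\ge d$. Then
  \begin{enumerate}
  \item $R^if_*\cO_Y$ is $C_d$ for all $i>0$.
  \item $X$ is $C_{d+2}$.
  \end{enumerate}
\end{theorem}

Thus, if $e\le r$ are the least dimensions of a non-klt center and of a
non-rational center, we may take $d=\min(r,e+1)$. This is optimal for all
values of $e$, $r$ and $i$.

\begin{theorem}\label{thm:sharp}
  Let $0\le e\le r$ and $i\ge1$, and put $d=\min(r,e+1)$. There is a log
  canonical pair $(X,B)$ with $\dim X\ge r+2$, whose smallest non-klt center
  has dimension $e$ and whose only non-rational center has dimension $r$, such
  that $R^if_*\cO_Y$ is not $C_{d+1}$. For $i=1$ one can arrange in addition
  that $X$ is not $C_{d+3}$.
\end{theorem}

For $e=0$ this gives varieties that are not $C_4$, although their only
non-rational center has arbitrarily large dimension. So the question
\cite[1.6]{AH} has a negative answer for every $d\ge2$, for both parts of
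\cite[1.5]{AH}.

Theorem~\ref{thm:main} is a consequence of a statement about associated primes
which holds for many more sheaves. For a coherent sheaf $F$, let
$$\omega^j(F)=\cH^{-j}R\mathcal Hom(F,\omega_X^\bullet)$$
be its {\bf deficiency sheaves}, where $\omega_X^\bullet$ is the dualizing
complex.

\begin{definition}
  A coherent sheaf $F$ is {\bf centered} if every associated point of $F$, and
  of every iterated deficiency sheaf
  $\omega^{j_1}(\omega^{j_2}(\cdots\omega^{j_k}(F)\cdots))$, is the generic
  point of a center.
\end{definition}

The definition also makes sense on the base of a crepant log structure and on
a semi log canonical pair; see Section~\ref{sec:crepant}.

\begin{theorem}\label{thm:general}
  The following sheaves are centered for all $i\ge 0$, and they satisfy
  \eqref{eq:formula}.
  \begin{enumerate}
  \item $R^if_*\cO_Y$, where $f:Y\to X$ is a resolution of a log canonical
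    pair $(X,B)$, or a semi-resolution of a semi log canonical pair $(X,B)$.
  \item $R^if_*\cI$, where $f:(Y,\Delta)\to X$ is a crepant log structure,
    $T'\subset T$ are reduced unions of centers of $(Y,\Delta)$, and
    $\cI\subset\cO_T$ is the ideal of $T'$. We allow $T=Y$ and $T'=\emptyset$.
  \item $R^if_*\cO_Y(-D)$, where $f:(Y,\Delta)\to X$ is a crepant log structure
    and $D$ is a Weil divisor with $D\sim_{\bQ,X}\Delta'$ for some
    $\bQ$-divisor $0\le\Delta'\le\Delta$.
  \end{enumerate}
\end{theorem}

\begin{remark}
  The bound $\depth\cO_{X,x}\ge\min(3,\dim\cO_{X,x})$ at points which are not
  generic points of non-klt centers is due to Alexeev \cite{Ale08}; see also
  \cite{Fuj09}. Kov\'acs \cite{Kov11} proved it for non-rational centers,
  which settles the question above for $d\le1$. Koll\'ar \cite[Theorem~3]{Kol11}
  gave bounds of this type, on semi log canonical pairs, for the divisorial
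  sheaves in (3) and for ideals of unions of centers. The depth of $\cO_X$ at
  an isolated zero-dimensional center was computed by Chou \cite{Cho13}. For
  related results on $F$-pure rings see \cite{PS14} and \cite{DGN}; the latter
  shows that the associated primes of the deficiency modules of such a ring
  are compatible ideals.
\end{remark}

The proof uses mixed Hodge modules. The complex $Rf_*\cO_Y$ is obtained from
$f_*\bQ_Y$ by applying the functor $\Phi=\gr^F_0\DR$. The difficulty is to get
hold of a single cohomology sheaf of this complex, since $\Phi$ does not in
general take constructible sheaves to sheaves. We show that it does so on a
category generated by the strata of dlt models, and that this category is
stable under both the perverse and the classical truncations
(Theorem~\ref{thm:exact}). In particular $R^if_*\cO_Y=\Phi(R^if_*\bQ_Y)$ for
every $i$. For $i=0$ this is the theorem of Koll\'ar and Kov\'acs \cite{KK10}
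that $X$ is Du Bois. We use their theorem, and our use of $\Phi$ and of
extension by zero follows Park's proof of it \cite{Par23}.

\section{Preliminaries}

All varieties are defined over $\bC$. Theorems~\ref{thm:main},
\ref{thm:bound} and~\ref{thm:general} are local on $X$, so we take all
varieties to be quasi-projective and all resolutions to be projective.
Boundaries have rational coefficients. For lc, klt, dlt and semi log canonical
(slc) pairs we refer to \cite{KM98,Kol13}.

\subsection{Crepant log structures and their centers}\label{sec:crepant}

The {\bf strata} of an lc pair $(Y,\Delta)$ are $Y$ and its non-klt centers. A
{\bf crepant log structure} is a projective morphism $f:(Y,\Delta)\to X$ from
an lc pair such that $f_*\cO_Y=\cO_X$ and $K_Y+\Delta\sim_{\bQ,X}0$. Its
{\bf centers} are the images of the strata. For $f=\mathrm{id}$ this agrees
with Definition~\ref{def:centers}. There are finitely many centers, and an
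intersection of centers is a union of centers \cite[1.7]{KK10}.

Every lc pair has a {\bf dlt model}: a crepant projective birational morphism
from a $\bQ$-factorial dlt pair in whose boundary all exceptional divisors have
coefficient~$1$. Any finite set of non-klt places can be made to appear as
divisors on it \cite[1.38]{Kol13}. A dlt pair has rational singularities
\cite[5.22]{KM98}, and any reduced union of strata of an lc pair is Du Bois
\cite[1.4]{KK10}. We need three further results.

\begin{theorem}\label{thm:adjunction}
  Let $(S,\Delta)\to V$ be a crepant log structure with $(S,\Delta)$ dlt. Let
  $C$ be a stratum and let $C\to V_C\to V$ be the Stein factorization.
  \begin{enumerate}
  \item $C$ is normal, and adjunction gives a dlt pair $(C,\Delta_C)$ whose
    strata are the strata of $(S,\Delta)$ contained in $C$. The morphism
    $(C,\Delta_C)\to V_C$ is a crepant log structure.
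  \item The preimage in $V_C$ of a center of $V$ is a union of centers of
    $V_C$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \cite[4.16, 4.19]{Kol13} and \cite[Corollary~11]{KolS}.
\end{proof}

\begin{theorem}\label{thm:torsion}
  Let $g:S\to X$ be a projective morphism from a smooth variety, $\Gamma$ a
  boundary with simple normal crossing support, and $L$ a Cartier divisor with
  $L\sim_{\bQ,X}K_S+\Gamma$. Then every associated point of $R^qg_*\cO_S(L)$
  is the generic point of the image of a stratum of $(S,\Gamma)$.
\end{theorem}
\begin{proof}
  \cite[3.2]{Amb03}, \cite[6.3]{Fuj11}. The case $L=K_S$ is
  \cite[2.1]{Kol86}.
\end{proof}

\begin{theorem}\label{thm:mmp}
  Let $S\to V$ be projective and surjective, $(S,\Gamma)$ a $\bQ$-factorial dlt
  pair, and $E\ge0$ a $\bQ$-divisor such that $(S,\Gamma+E)$ is lc and
  $K_S+\Gamma+E\sim_{\bQ,V}0$. Then the $(K_S+\Gamma)$-MMP over $V$ with
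  scaling of an ample divisor terminates.
\end{theorem}
\begin{proof}
  \cite[1.1]{Bir12}; see also \cite[1.6]{HX13}.
\end{proof}

To treat slc pairs at the same time, we allow a slightly more general base. For
the normal case one may take $\nu=\mathrm{id}$.

\begin{setting}\label{setting}
  Let $(Y,\Delta)$ be a finite disjoint union of lc pairs and let $f:Y\to X$
  be a projective morphism onto a reduced scheme, with
  $K_Y+\Delta\sim_{\bQ,X}0$. Let $Y\to\bar X\xrightarrow{\nu}X$ be the Stein
  factorization. The centers of $\bar X$ and of $X$ are the images of the
  strata. \emph{We assume that $\nu^{-1}(W)$ is a union of centers for every
  center $W$ of $X$.}
\end{setting}

Since $W\cap W'=\nu(\nu^{-1}W\cap\nu^{-1}W')$, an intersection of centers of
$X$ is again a union of centers, so $W_x$ and $\eta_x$ are defined. For a center
$W$, let $\partial W$ be the union of the centers strictly contained in $W$,
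and let $W^\circ=W\setminus\partial W$. Then $X$ is the disjoint union of the
sets $W^\circ$.

\begin{lemma}\label{lem:slc}
  The normalization $\nu:(\bar X,\bar B)\to(X,B)$ of an slc pair, where
  $K_{\bar X}+\bar B=\nu^*(K_X+B)$, satisfies the assumption of
  \eqref{setting}.
\end{lemma}
\begin{proof}
  Let $\rho:C\to\bar X$ be the normalization of the conductor divisor. With the
  different, $C$ is a disjoint union of lc pairs. The gluing involution $\tau$
  of $C$ preserves the different \cite[5.12]{Kol13}, so it permutes the centers
  of $C$. Apply \eqref{thm:adjunction} to the components of the conductor on a
  dlt model of $\bar X$. We see that both $\rho$ and $\rho^{-1}$ take unions of
  centers to unions of centers.

  The points of $\bar X$ over a closed point $x$ correspond to the analytic
  branches of $X$ at $x$. Since $X$ is $S_2$, any two branches are joined by a
  chain in which consecutive branches meet in codimension one \cite{Har62}.
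  Hence the fibers of $\nu$ are the classes of the equivalence relation
  generated by $\rho(y)\sim\rho(\tau y)$. So $\nu^{-1}\nu(Z)$ is obtained from
  a center $Z$ by iterating $Z\mapsto Z\cup\rho\tau\rho^{-1}(Z)$, and it is a
  union of centers.
\end{proof}

\subsection{Depth, and two cones}

\begin{lemma}\label{lem:depth}
  In \eqref{setting}, every centered sheaf $F$ satisfies \eqref{eq:formula}.
\end{lemma}
\begin{proof}
  Put $\delta(x)=\dim\overline{\{x\}}$. By local duality, $H^a_x(F_x)\ne0$ if
  and only if $x\in\Supp\omega^{a+\delta(x)}(F)$. Therefore
  $$\depth F_x+\delta(x)=\inf\{j\mid x\in\Supp\omega^j(F)\}.$$
  Each $\Supp\omega^j(F)$ is a union of centers, so it contains $x$ if and only
  if it contains $\eta_x$. Hence the right hand side is the same for $x$ and
  for $\eta_x$. Finally, $\delta(\eta_x)-\delta(x)=\dim\cO_{W_x,x}$.
\end{proof}

Let $(V,B_V)$ be a projective lc pair with $K_V+B_V\sim_\bQ0$, let $L$ be an
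ample line bundle, and let $X_0=\Spec\bigoplus_{k\ge0}H^0(V,L^k)$. With the cone
over $B_V$ as boundary, $X_0$ is lc and its vertex $v$ is the smallest non-klt
center. Moreover $H^{j+1}_v(\cO_{X_0})=\bigoplus_{k\in\bZ}H^j(V,L^k)$ for
$j\ge1$; see \cite[Section~3.1]{Kol13}. If $\mu:\tilde V\to V$ is a resolution,
then the total space of $\mu^*L^{-1}$ is a resolution $f_0:Y_0\to X_0$, and
$$R^jf_{0*}\cO_{Y_0}=\bigoplus_{k\ge0}H^j(\tilde V,\mu^*L^k).$$

\begin{example}\label{ex:abelian}
  The standard example is an abelian variety $V$ of dimension $m\ge2$, with
  $B_V=0$. For $1\le j\le m$ the sheaf $R^jf_{0*}\cO_{Y_0}=H^j(\cO_V)$ is
  nonzero and supported at $v$. Also $\depth\cO_{X_0,v}=2$.
\end{example}

\begin{example}\label{ex:monoid}
  Fix $m\ge2$ and $t\ge0$. Let $S\subset\bP^{m+1}$ be the hypersurface
  $$x_0\,q_{m+1}(x_1,\dots,x_{m+1})+q_{m+2}(x_1,\dots,x_{m+1})=0,$$
  where $q_a$ is a general form of degree $a$. Then $K_S\sim0$, and $S$ is
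  smooth away from $p=(1:0:\dots:0)$. Projection from $p$ shows that $S$ is a
  rational variety. The blowup $\sigma:\tilde S\to S$ of $p$ is a resolution.
  Its exceptional divisor $G$ is a smooth hypersurface of degree $m+1$ in
  $\bP^m$, and $K_{\tilde S}+G=\sigma^*K_S$. So $S$ is lc. By the
  Grauert--Riemenschneider theorem, $R^j\sigma_*\cO_{\tilde S}=H^j(\cO_G)$ for
  $j>0$. This is $\bC$ for $j=m-1$ and zero otherwise.

  Let $V=S\times\bP^t$ and $L=\cO(1,1)$, and let $B_V$ be the pullback of the
  toric boundary of $\bP^t$. Then
  $$R^jf_{0*}\cO_{Y_0}=\bigoplus_{k\ge0}
    H^j(\tilde S,\sigma^*\cO_S(k))\otimes H^0(\bP^t,\cO(k)).$$
  Let $j>0$. The term with $k=0$ vanishes because $\tilde S$ is rational. For
  $k>0$ the sheaf $\cO_S(k)$ has no higher cohomology, so
  $H^j(\tilde S,\sigma^*\cO_S(k))=H^j(\cO_G)\otimes\cO_S(k)|_p$. Thus
  $R^jf_{0*}\cO_{Y_0}=0$ for $j\ne0,m-1$, and $R^{m-1}f_{0*}\cO_{Y_0}$ is the
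  ideal of the origin in the cone $Z\cong\bA^{t+1}$ over $\{p\}\times\bP^t$.

  Hence $Z$ is the only non-rational center, while $R^{m-1}f_{0*}\cO_{Y_0}$
  has depth $1$ at $v$. Since $H^m(\cO_V)=H^m(\cO_S)\ne0$, we also have
  $\depth\cO_{X_0,v}\le m+1$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
  Take $X=X_0\times\bA^e$. This adds $e$ to the dimensions of all centers and
  to the depths at closed points. If $r=e$, use \eqref{ex:abelian} with
  $m=i+1$. If $r>e$, use \eqref{ex:monoid} with $m=i+1$ and $t=r-e-1$.
\end{proof}

\begin{remark}
  The boundary is not responsible for this behavior. In \eqref{ex:monoid} one
  can replace $\bP^t$ by a product $T$ of Enriques surfaces and take $B_V=0$.
  The computation is the same, with $Z$ the cone over $T$, because $\cO_T$ and
  all ample line bundles on $T$ have no higher cohomology.
\end{remark}

\subsection{Saito's results on mixed Hodge modules}

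We write $D(X)=D^b\MHM(X)$ for the derived category of mixed Hodge modules
\cite{Sai90}. Functors on it are derived, $\mathbf D$ is its duality, and
$\bQ_X$ is the constant object. We embed $X$ in a smooth variety and use right
$\mathcal D$-modules.

The standard t-structure of $D(X)$ lifts the perverse one; we denote its
cohomology functors by $\pH^q$. There is a second, {\bf classical}, t-structure
lifting the usual one on constructible complexes (\cite[4.6]{Sai90},
\cite[Appendix~C]{Ara13}); we denote its cohomology functors by $\clH^q$. For a
locally closed subset $u:U\to X$ put $K_U=u_!u^*K$. This functor is exact for
the classical t-structure. For $Z$ closed there is a triangle
$K_{X\setminus Z}\to K\to K_Z$. For a closed point $x$, the stalk cohomology
groups $H^q(K_x)$ are mixed Hodge structures.

The graded pieces of the filtered de Rham complex are triangulated functors
$\gr^F_p\DR:D(X)\to D^b_{\rm coh}(X)$. We put
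$$\Phi=\gr^F_0\DR,\qquad \bD=R\mathcal Hom(-,\omega_X^\bullet).$$

\begin{theorem}\label{thm:saito}\leavevmode
  \begin{enumerate}
  \item $\gr^F_p\DR$ commutes with proper direct images, and
    $\bD\gr^F_p\DR(K)\cong\gr^F_{-p}\DR(\mathbf DK)$.
  \item Let $j$ be an open embedding. If $\gr^F_p\DR(K)=0$ for all $p>k$, then
    the same holds for $j_!K$.
  \item If $T'\subset T$ are closed in $X$ and Du Bois, then
    $\Phi((\bQ_X)_{T\setminus T'})$ is the ideal sheaf of $T'$ in $T$.
  \item If $g:S\to X$ is projective and $S$ is smooth, then $g_*\bQ_S$ is a
    direct sum of shifts of simple Hodge modules.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (1) see \cite[2.3.7, 2.4]{Sai88} and \cite[3.1, 3.2]{Par23}. Part (2) is
  dual to \cite[3.4]{Par23}. Part (3) follows from \cite[0.3, 4.2]{Sai00}.
  Part (4) is the decomposition theorem \cite[4.5]{Sai90}.
\end{proof}

\begin{definition}
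  An object $K\in D(X)$ is {\bf effective} if $\gr^F_p\DR(K)=0$ for all $p>0$.
  It is {\bf null} if in addition $\Phi(K)=0$. We write $K\approx K'$ if $K$
  and $K'$ are joined by a chain of morphisms, in either direction, whose cones
  are null.
\end{definition}

Both classes are stable under shifts, cones, direct summands and proper direct
images. If $K\approx K'$, then $\Phi(K)\cong\Phi(K')$.

\begin{lemma}\label{lem:perverse}
  An object $K$ is effective (resp.\ null) if and only if all composition
  factors of all $\pH^qK$ are effective (resp.\ null). The functor $\bD\Phi$ is
  an exact contravariant functor from effective mixed Hodge modules to coherent
  sheaves, and for effective $K$ one has
  $$\cH^{-q}\bD\Phi(K)\cong\bD\Phi(\pH^qK).$$
\end{lemma}
\begin{proof}
  If $N$ is a mixed Hodge module with $F_{a-1}N=0$, then $\gr^F_p\DR(N)$ is
  zero for $p<a$, and for $p=a$ it is the sheaf $F_aN$ in degree $0$. Suppose
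  that $F_{a-1}\pH^q(\mathbf DK)=0$ for all $q$. The truncation triangles then
  give $\gr^F_p\DR(\mathbf DK)=0$ for $p<a$ and
  $$\cH^q\gr^F_a\DR(\mathbf DK)=F_a\pH^q(\mathbf DK).$$
  Taking $a$ as large as possible and using \eqref{thm:saito}(1), we see that
  $K$ is effective (resp.\ null) if and only if $F_{-1}$ (resp.\ $F_0$)
  vanishes on all $\pH^q(\mathbf DK)$. Taking $a=0$ gives the displayed
  isomorphism of the lemma, and $\bD\Phi(M)=F_0\mathbf DM$ for an effective
  module $M$. The rest follows because $\mathbf D$ and $F_a$ are exact on
  $\MHM(X)$.
\end{proof}

\begin{lemma}\label{lem:stalks}
  An object $K$ is effective (resp.\ null) if and only if $\gr_F^pH^q(K_x)=0$
  for all closed points $x$, all $q$, and all $p<0$ (resp.\ $p\le0$).
  Consequently, both classes are stable under $K\mapsto K_U$, under the
  classical truncations, and under subquotients in the classical heart.
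\end{lemma}
\begin{proof}
  Both classes are stable under restriction to open sets. By
  \eqref{thm:saito}(2) they are stable under $K\mapsto K_U$ for $U$ open, hence
  also for $U$ closed. Taking $U=\{x\}$ gives the condition on stalks.

  For the converse we use Noetherian induction on $Z=\Supp K$. Choose an open
  set $U$ such that $U\cap Z$ is nonempty, smooth and irreducible, of dimension
  $w$ say, and each $\pH^qK|_U$ is of the form $\cV[w]$ for a variation of
  mixed Hodge structure $\cV$ on $U\cap Z$. The complex $\gr^F_{-p}\DR(\cV)$ is
  \begin{equation}\label{eq:vhs}
    \gr_F^p\cV\to\gr_F^{p-1}\cV\otimes\Omega^1_{U\cap Z}\to
    \gr_F^{p-2}\cV\otimes\Omega^2_{U\cap Z}\to\cdots,
  \end{equation}
  starting in degree $0$. So the condition on stalks makes $K|_U$ effective
  (resp.\ null), and then so is $K_U$ by \eqref{thm:saito}(2). The same holds
  for $K_{X\setminus U}$ by induction, hence for $K$.

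  The last assertion follows because $\gr_F^p$ is exact on mixed Hodge
  structures.
\end{proof}

In particular $\bQ_X$ is effective. The next lemma is the usual surjectivity
argument from the theory of Du Bois singularities, applied to a stalk.

\begin{lemma}\label{lem:surjective}
  If $K$ is effective and $\cH^q\Phi(K)=0$, then $\clH^qK$ is null.
\end{lemma}
\begin{proof}
  We work with the analytic de Rham complex on the ambient smooth variety. It
  represents the complexification of the constructible complex underlying $K$.
  Its filtration is exhaustive and $K$ is effective, so
  $F_0\DR(K)^{\rm an}\to\DR(K)^{\rm an}$ is a quasi-isomorphism. This gives a
  morphism $\DR(K)^{\rm an}\to\Phi(K)^{\rm an}$ in the derived category of
  sheaves of vector spaces, natural in the effective object $K$. Apply it to
  $K\to K_{\{x\}}$ and take the stalk of the $q$-th cohomology at $x$. We get a
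  commutative square
  $$\begin{array}{ccc}
    H^q(K_x)_\bC&=&H^q(K_x)_\bC\\
    \downarrow&&\downarrow\\
    (\cH^q\Phi(K))^{\rm an}_x&\longrightarrow&\gr_F^0H^q(K_x).
  \end{array}$$
  The right arrow is the projection from $F^0=H^q(K_x)_\bC$, so it is
  surjective. Hence $\gr_F^0H^q(K_x)=0$ for all $x$, and we conclude by
  \eqref{lem:stalks}.
\end{proof}

\begin{lemma}\label{lem:birational}
  Let $g_k:S_k\to X$, $k=1,2$, be projective morphisms from varieties which are
  smooth or underlie dlt pairs. If $S_1$ and $S_2$ are birational over $X$,
  then $g_{1*}\bQ_{S_1}\approx g_{2*}\bQ_{S_2}$.
\end{lemma}
\begin{proof}
  Using a common resolution, it suffices to show that
  $\bQ_S\to\mu_*\bQ_{\tilde S}$ has null cone when $\mu:\tilde S\to S=S_k$ is a
  resolution. Both objects are effective. Since $S$ is Du Bois and has rational
  singularities, $\Phi$ turns this morphism into an endomorphism of $\cO_S$. It
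  is invertible where $\mu$ is an isomorphism, thus in codimension one, and
  therefore everywhere.
\end{proof}

\section{Dlt pairs over the centers}

\subsection{Making the preimage of a center a divisor}

We work in \eqref{setting}.

\begin{definition}
  The {\bf models over $X$} form the smallest class of dlt pairs
  $g:(S,\Delta_S)\to X$, projective over $X$, which contains the dlt models of
  the components of $(Y,\Delta)$ and is closed under two operations:
  \begin{enumerate}
  \item passing to a stratum, with the boundary given by adjunction;
  \item passing to a dlt pair which is crepant birational over $X$.
  \end{enumerate}
\end{definition}

\begin{lemma}\label{lem:models}
  Let $g:(S,\Delta_S)\to X$ be a model, with Stein factorization $S\to V\to X$.
  Then $K_S+\Delta_S\sim_{\bQ,X}0$, the image of every stratum is a center of
  $X$, and the preimage in $V$ of every center of $X$ is a union of centers of
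  $(S,\Delta_S)\to V$.
\end{lemma}
\begin{proof}
  For the initial models this is the assumption of \eqref{setting}. The first
  operation preserves these properties by \eqref{thm:adjunction}. The second
  changes neither $V$ nor its centers.
\end{proof}

The MMP in the next proof is familiar from work on the connectedness of non-klt
loci, see e.g.\ \cite{FS23}.

\begin{proposition}\label{prop:divisor}
  Let $g:(S,\Delta_S)\to X$ be a model, and let $Z$ be a union of centers not
  containing $g(S)$. Then there is a crepant birational model
  $g':(S',\Delta_{S'})\to X$ such that $(g')^{-1}(Z)$ is, as a set, a union of
  components of $\lfloor\Delta_{S'}\rfloor$.
\end{proposition}
\begin{proof}
  Let $S\to V\to X$ be the Stein factorization. By \eqref{lem:models}, the
  preimage $Z_V\subsetneq V$ of $Z$ is a union of centers. For each of its
  irreducible components choose a non-klt place of $(S,\Delta_S)$ mapping onto
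  it. After passing to a dlt model, $S$ is $\bQ$-factorial and these places are
  divisors on $S$. Let $E\le\lfloor\Delta_S\rfloor$ be their sum.

  By \eqref{thm:mmp}, an MMP over $V$ for $K_S+\Delta_S-E\sim_{\bQ,V}-E$
  terminates, say with $S\dashrightarrow S''$. It cannot end with a Mori fiber
  space, since $E$ does not dominate $V$. So $-E''$ is nef over $V$, where
  $E''$ is the transform of $E$. The map is crepant for $K_S+\Delta_S$, hence
  $(S'',\Delta_{S''})$ is lc. If $p$ and $q$ are the morphisms from a common
  resolution to $S$ and $S''$, the Negativity Lemma gives $q^*E''\ge p^*E$.
  Thus the image of $E''$ in $V$ is still all of $Z_V$.

  The fibers of $S''\to V$ are connected. A fiber which meets $E''$ without
  being contained in it would contain a curve $C$ with $E''\cdot C>0$. Therefore
  the preimage of $Z_V$ in $S''$ is $\Supp E''$.

  Let $S'\to S''$ be a dlt model. The preimage of $Z_V$ in $S'$ is the support
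  of the pullback of the $\bQ$-Cartier divisor $E''$. Each of its components is
  exceptional or is the transform of a component of $E''$, so it has
  coefficient $1$ in $\Delta_{S'}$.
\end{proof}

\begin{lemma}\label{lem:torsion-free}
  Let $g:(S,\Delta_S)\to X$ be a model and $W=g(S)$. Suppose that the reduced
  preimage $E$ of $\partial W$ is a sum of components of
  $\lfloor\Delta_S\rfloor$. Then $R^qg_*\cO_S(-E)$ is a torsion free
  $\cO_W$-module for every $q$.
\end{lemma}
\begin{proof}
  By \cite{Sza94} there is a log resolution $p:\tilde S\to S$ which is an
  isomorphism over the generic point of every stratum. Its exceptional divisors
  have discrepancy $>-1$. So we can write
  $$K_{\tilde S}+\Gamma=p^*(K_S+\Delta_S)+A,$$
  where $A\ge0$ is integral and exceptional, and $\Gamma$ is a simple normal
  crossing boundary with
  $\lfloor\Gamma\rfloor=p_*^{-1}\lfloor\Delta_S\rfloor$. Put
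  $\tilde E=p_*^{-1}E$ and
  $$L=A-\tilde E\sim_{\bQ,X}K_{\tilde S}+\Gamma-\tilde E.$$
  The strata of $(\tilde S,\Gamma-\tilde E)$ are the transforms of the strata of
  $(S,\Delta_S)$ not contained in $E$.

  We have $p_*\cO_{\tilde S}(L)=\cO_S(-E)$. For $q>0$ the sheaf
  $R^qp_*\cO_{\tilde S}(L)$ vanishes at the generic points of all strata, so it
  is zero by \eqref{thm:torsion}. Hence
  $R^qg_*\cO_S(-E)=R^q(g\circ p)_*\cO_{\tilde S}(L)$. The image of a stratum not
  contained in $E$ is a center which lies in $W$ but not in $\partial W$, so it
  equals $W$. Now apply \eqref{thm:torsion} to $g\circ p$.
\end{proof}

\subsection{Trading a divisor for a fibration}

This subsection is needed only for part (3) of Theorem~\ref{thm:general}. We
realize $\Delta'$ as the discriminant of an isotrivial family of Calabi--Yau
hypersurfaces.

\begin{lemma}\label{lem:fermat}
  Let $(Y,\Delta)$ be an lc pair with $Y$ $\bQ$-factorial and klt. Let $D$ be a
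  Weil divisor with $D\sim_\bQ\Delta'$, where $0\le\Delta'\le\Delta$. Then
  there is a crepant log structure $h:(Y^\sharp,\Delta^\sharp)\to Y$ such that
  \begin{enumerate}
  \item $K_{Y^\sharp}+\Delta^\sharp\sim_\bQ h^*(K_Y+\Delta)$,
  \item $R^kh_*\cO_{Y^\sharp}\cong\cO_Y(-D)$ for some $k$,
  \item every center of $h$ is a stratum of $(Y,\Delta)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $m\ge3$ and $s\in H^0(\cO_Y(mD))$ with zero divisor $m\Delta'$. With
  all $x_j$ of degree one, put
  $$Y^\sharp=(sx_0^m+x_1^m+\dots+x_{m-1}^m=0)\subset
    \Proj_Y\Big(\bigoplus_{a\ge0}\cO_Y(aD)x_0^a\Big)[x_1,\dots,x_{m-1}]$$
  and $\Delta^\sharp=h^*(\Delta-\Delta')$.

  First suppose that $D$ is Cartier. In this case we will only use that $Y$ is
  klt and $(Y,\Delta)$ is lc. Now $Y^\sharp$ is a flat family of hypersurfaces
  of degree $m$ in $\bP(\cO_Y(D)\oplus\cO_Y^{m-1})$, so it is CM. The morphism
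  $h$ is smooth outside $\Sigma=(s=x_1=\dots=x_{m-1}=0)$, which has codimension
  at least $m-1\ge2$. Hence $Y^\sharp$ is normal. Adjunction and the cohomology
  of a projective bundle give
  $$K_{Y^\sharp}\sim_\bQ h^*(K_Y+D),\qquad h_*\cO_{Y^\sharp}=\cO_Y,\qquad
    R^{m-2}h_*\cO_{Y^\sharp}\cong\cO_Y(-D).$$
  This proves (1) and (2).

  We must check that $(Y^\sharp,\Delta^\sharp)$ is lc near $\Sigma$. Trivialize
  $D$ and work in the chart $Q=Y\times\bA^{m-1}$ given by $x_0=1$. We keep the
  notation $\Delta,\Delta'$ for the pullbacks to $Q$. Let
  $\mathfrak a=(s,x_1^m,\dots,x_{m-1}^m)$. The minimum of $m$ numbers is at
  most their average, so every divisorial valuation $v$ over $Q$ satisfies
  $$v(\mathfrak a)\le\tfrac1m v(s)+\sum v(x_j)=v(\Delta')+\sum v(x_j).$$
  As $(Q,\Delta+\sum(x_j=0))$ is lc, so is the triple
  $(Q,\Delta-\Delta',\mathfrak a)$. By Bertini's theorem on a log resolution,
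  $(Q,\Delta-\Delta'+H)$ is lc, where $H$ is defined by a general linear
  combination of the $m$ generators of $\mathfrak a$. Rescaling the $x_j$ takes
  $H$ to $Y^\sharp\cap Q$. By adjunction, $(Y^\sharp,\Delta^\sharp)$ is lc.

  In general, work locally on $Y$ and let $\hat Y\to Y$ be the index one cover
  of $D$, with cyclic group $G$. It is \'etale in codimension one, so $\hat Y$
  is klt and the pullback of $(Y,\Delta)$ is lc \cite[5.20]{KM98}. We have
  $Y^\sharp=\hat Y^\sharp/G$, and this quotient is \'etale in codimension one
  because $\hat Y^\sharp\to\hat Y$ is flat. It follows that
  $(Y^\sharp,\Delta^\sharp)$ is lc, $h$ is equidimensional,
  $h_*\cO_{Y^\sharp}=\cO_Y$, and $R^{m-2}h_*\cO_{Y^\sharp}$ is reflexive. So (1)
  and (2) extend from the smooth locus of $Y$, where $D$ is Cartier.

  Finally, suppose that a center $Z$ of $h$ is not a stratum of $(Y,\Delta)$.
  Remove from $Y$ the strata contained in $Z$, and choose an effective Cartier
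  divisor $A\supset Z$ containing no remaining stratum. Then
  $(Y,\Delta+\epsilon A)$ is lc for $0<\epsilon\ll1$. By what we have proved,
  $(Y^\sharp,\Delta^\sharp+\epsilon h^*A)$ is lc. This is impossible, since
  $h^*A$ contains a non-klt center of $(Y^\sharp,\Delta^\sharp)$.
\end{proof}

\section{The direct image sheaves and the proof of the main theorem}

\subsection{The category generated by the models}

We continue in \eqref{setting}.

\begin{definition}
  Let $\cG=\cG(X)$ be the smallest full triangulated subcategory of $D(X)$,
  closed under direct summands, which contains the null objects and the objects
  $g_*\bQ_S$ for all models $g:(S,\Delta_S)\to X$.

  A simple Hodge module is {\bf basic} if it is not null and some shift of it
  is a direct summand of $\tilde g_*\bQ_{\tilde S}$, where
  $\tilde g:\tilde S\to X$ is a resolution of a model.
\end{definition}

All objects of $\cG$ are effective, and $\cG$ is closed under $\approx$.

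\begin{lemma}\label{lem:basic}\leavevmode
  \begin{enumerate}
  \item $K\in\cG$ if and only if every composition factor of every $\pH^qK$ is
    null or basic.
  \item If $M$ is basic and comes from the model $g:S\to X$, then $\Supp M$ is
    the center $W=g(S)$, and $\bD\Phi(M)$ is a torsion free $\cO_W$-module.
  \end{enumerate}
\end{lemma}
\begin{proof}
  By \eqref{lem:birational}, $g_*\bQ_S\approx\tilde g_*\bQ_{\tilde S}$. So basic
  modules lie in $\cG$, which gives one implication of (1). The objects with
  only null or basic composition factors form a triangulated subcategory closed
  under summands. It contains the null objects by \eqref{lem:perverse}, the
  objects $\tilde g_*\bQ_{\tilde S}$ by \eqref{thm:saito}(4), and hence the
  $g_*\bQ_S$. This gives the other implication.

  For (2), $\bD\Phi(M)$ is a nonzero sheaf by \eqref{lem:perverse}. It is a
  direct summand of a cohomology sheaf of
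  $\bD R\tilde g_*\cO_{\tilde S}=R\tilde g_*\omega_{\tilde S}[\dim S]$, so it is
  torsion free on $W$ by \eqref{thm:torsion}. Since $\Supp M$ is contained in
  $W$ and contains the support of this sheaf, it equals $W$.
\end{proof}

\begin{lemma}\label{lem:restriction}
  If $K\in\cG$ and $Z'\subset Z$ are unions of centers, then
  $K_{Z\setminus Z'}\in\cG$.
\end{lemma}
\begin{proof}
  First we show that $g_*\bQ_T\in\cG$ whenever $T$ is a union of strata of a
  model $g:S\to X$. Let $C$ be an irreducible component of $T$, and put
  $T_1=T\setminus C^\circ$. Both $T_1$ and $\partial C$ are unions of fewer
  strata than $T$, and $C$ is a model. The claim follows by induction from the
  triangles
  $$(\bQ_S)_{C^\circ}\to\bQ_C\to\bQ_{\partial C},\qquad
    (\bQ_S)_{C^\circ}\to\bQ_T\to\bQ_{T_1}.$$

  By the triangle $K_{Z\setminus Z'}\to K_Z\to K_{Z'}$, it is enough to prove
  that $K_Z\in\cG$, and we may check this on generators. For null objects it
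  follows from \eqref{lem:stalks}. Let $K=g_*\bQ_S$. If $g(S)\subset Z$, then
  $K_Z=K$. Otherwise take $g':S'\to X$ as in \eqref{prop:divisor}, and let
  $T=(g')^{-1}(Z)$. By \eqref{lem:birational}, \eqref{lem:stalks} and proper
  base change,
  $$K_Z\approx(g'_*\bQ_{S'})_Z=g'_*\bQ_T\in\cG.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:sheaf}
  Let $M$ be a basic module with support $W$, and let $w=\dim W$. Then
  $\Phi(M_{W^\circ}[-w])$ is a torsion free $\cO_W$-module, placed in degree
  $0$.
\end{proposition}
\begin{proof}
  Some shift of $M$ is a summand of $\tilde g_*\bQ_{\tilde S}$, where $\tilde S$
  resolves a model with image $W$. Apply \eqref{prop:divisor} with
  $Z=\partial W$, and let $E$ be the reduced preimage of $\partial W$ in $S'$.
  By \eqref{lem:birational}, \eqref{lem:stalks} and proper base change,
  $$(\tilde g_*\bQ_{\tilde S})_{W^\circ}\approx(g'_*\bQ_{S'})_{W^\circ}
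    =g'_*\big((\bQ_{S'})_{S'\setminus E}\big).$$
  As $S'$ and $E$ are Du Bois, $\Phi$ takes this object to
  $Rg'_*\cO_{S'}(-E)$. So by \eqref{lem:torsion-free}, all cohomology sheaves of
  $\Phi(M_{W^\circ}[-w])$ are torsion free on $W$.

  On a dense open subset of $W$, the object $M[-w]$ is a variation of Hodge
  structure $\cV$, and $\gr_F^p\cV=0$ for $p<0$ by \eqref{lem:stalks}. By
  \eqref{eq:vhs}, our complex restricts there to $\gr_F^0\cV$ in degree $0$. Its
  other cohomology sheaves are therefore both torsion and torsion free, so they
  vanish.
\end{proof}

\begin{remark}
  The last step is a logarithmic form of a known argument, which combines
  Koll\'ar's decomposition and torsion freeness theorems to show that the higher
  direct images for certain Calabi--Yau fibrations are CM. See e.g.\ the proof
  of \cite[Proposition~2.1]{KOS}.
\end{remark}

\subsection{Exactness for the two t-structures}

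\begin{theorem}\label{thm:exact}
  Let $K\in\cG$ and $q\in\bZ$. Then
  \begin{enumerate}
  \item $\pH^qK\in\cG$ and $\cH^{-q}\bD\Phi(K)\cong\bD\Phi(\pH^qK)$.
  \item $\clH^qK\in\cG$ and $\cH^q\Phi(K)\cong\Phi(\clH^qK)$.
  \end{enumerate}
  Each of these two coherent sheaves has a finite filtration whose quotients
  are torsion free sheaves on centers.
\end{theorem}
\begin{proof}
  Part (1) and the filtration in that case follow from \eqref{lem:perverse} and
  \eqref{lem:basic}, by taking a composition series of $\pH^qK$.

  For (2), we show that on each $W^\circ$ the two truncations of $K$ agree, up
  to a shift and up to null objects. Fix a center $W$ of dimension $w$. By
  \eqref{lem:restriction} and (1), the objects $K_W$ and
  $$N^k=\big(\pH^{k+w}(K_W)\big)_{W^\circ}[-w],\qquad k\in\bZ,$$
  lie in $\cG$. A composition factor $M$ of $\pH^{k+w}(K_W)$ is null, or it is
  basic and its support is a center contained in $W$. Thus $M_{W^\circ}$ is null
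  unless $M$ is basic with support $W$. By \eqref{prop:sheaf}, $\Phi(N^k)$ is a
  sheaf in degree $0$, filtered by torsion free $\cO_W$-modules. By
  \eqref{lem:surjective}, $\clH^aN^k$ is null for $a\ne0$. In particular
  $N^k\approx\clH^0N^k$.

  Put $A^q=({}^p\tau_{\le q+w}K_W)_{W^\circ}$ and
  $C^q=({}^p\tau_{>q+w}K_W)_{W^\circ}$. There are triangles
  $$A^{q-1}\to A^q\to N^q[-q],\qquad A^q\to K_{W^\circ}\to C^q.$$
  The object $A^{q-1}$ is an iterated extension of the $N^k[-k]$ with $k<q$, so
  $\clH^aA^{q-1}$ is null for $a\ge q$. Similarly, $C^q$ is an iterated
  extension of the $N^k[-k]$ with $k>q$, so $\clH^aC^q$ is null for $a\le q$. By
  the long exact sequences and \eqref{lem:stalks}, both maps in
  $$\clH^q(K_{W^\circ})\longleftarrow\clH^qA^q\longrightarrow\clH^0N^q$$
  have null kernel and cokernel. Hence
  $$(\clH^qK)_{W^\circ}=\clH^q(K_{W^\circ})\approx N^q.$$

  Now let $W$ vary. The object $\clH^qK$ is an iterated extension of the objects
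  $(\clH^qK)_{W^\circ}$. Therefore it lies in $\cG$, and $\Phi(\clH^qK)$ is a
  sheaf in degree $0$ with a filtration of the required kind. Since this holds
  for all $q$, applying $\Phi$ to the classical truncation triangles of $K$
  gives $\cH^q\Phi(K)\cong\Phi(\clH^qK)$.
\end{proof}

Let $\cC(X)$ be the class of coherent sheaves which are isomorphic to $\Phi(K)$
or to $\bD\Phi(K)$ for some $K\in\cG(X)$.

\begin{corollary}\label{cor:class}\leavevmode
  \begin{enumerate}
  \item For $K\in\cG(X)$, all cohomology sheaves of $\Phi(K)$ and of
    $\bD\Phi(K)$ are in $\cC(X)$.
  \item Every sheaf in $\cC(X)$ is centered.
  \item Let $h:X\to X'$ be projective, and suppose that $(Y,\Delta)\to X$ and
    $(Y,\Delta)\to X'$ are crepant log structures. If $F\in\cC(X)$, then
    $R^ih_*F\in\cC(X')$ for all $i$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Part (1) is immediate from \eqref{thm:exact}. Let $F\in\cC(X)$. By the
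  filtration in \eqref{thm:exact}, the associated points of $F$ are generic
  points of centers. The complex $\bD F$ is $\bD\Phi(K)$ or $\Phi(K)$, so
  $\omega^j(F)\in\cC(X)$ by (1). Iterating gives (2).

  In (3), every model over $X$ is a model over $X'$, and $h_*$ preserves null
  objects. Hence $h_*\cG(X)\subset\cG(X')$. Since $\Phi$ and $\bD$ commute with
  proper direct images, the claim follows from (1).
\end{proof}

\subsection{The depth of the sheaves $R^if_*\cO_Y$}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
  By \eqref{lem:depth}, it suffices to prove that the sheaves in
  \eqref{thm:general} are centered. We do this using \eqref{cor:class}.

  (1) Let $(X,B)$ be lc, and regard the identity as a crepant log structure. A
  resolution $Y$ is birational to a dlt model of $(X,B)$, so $f_*\bQ_Y\in\cG(X)$
  by \eqref{lem:birational}. Hence
  $$R^if_*\cO_Y=\cH^i\Phi(f_*\bQ_Y)\in\cC(X).$$
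  This proves Theorem~\ref{thm:main}.

  If $(X,B)$ is slc, we use its normalization in \eqref{setting}, as we may by
  \eqref{lem:slc}. Recall that a semi-resolution $f:Y\to X$ is projective and is
  an isomorphism over the complement of a subset of codimension two, that $Y$
  has only smooth, double normal crossing and pinch points, and that the double
  locus $C\subset Y$ maps birationally onto the double locus of $X$
  \cite[10.54]{Kol13}. Let $n:\bar Y\to Y$ be the normalization and
  $\bar C=n^{-1}(C)$. Then $\bar Y$, $\bar C$ and $C$ are smooth, and
  $\bar C\to C$ is a double cover. The components of $\bar Y$ and of $\bar C$
  are birational over $X$ to models. So the direct images of $\bQ_{\bar Y}$ and
  $\bQ_{\bar C}$ lie in $\cG(X)$. Now $\bQ_C$ is a direct summand of
  $n_*\bQ_{\bar C}$, and
  $(\bQ_Y)_{Y\setminus C}=n_*((\bQ_{\bar Y})_{\bar Y\setminus\bar C})$. Hence
  $f_*\bQ_Y\in\cG(X)$. Since $Y$ is slc, it is Du Bois \cite[6.32]{Kol13}, and we
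  conclude as before.

  (2) Regard the identity of $(Y,\Delta)$ as a crepant log structure, and let
  $\mu:S\to Y$ be a dlt model. Its fibers are connected, so
  $\bQ_Y=\clH^0(\mu_*\bQ_S)$, which lies in $\cG(Y)$ by \eqref{thm:exact}. By
  \eqref{lem:restriction}, $(\bQ_Y)_{T\setminus T'}\in\cG(Y)$. As $T$ and $T'$
  are Du Bois, \eqref{thm:saito}(3) gives $\cI\in\cC(Y)$. Then
  $R^if_*\cI\in\cC(X)$ by \eqref{cor:class}(3).

  (3) Shrinking $X$, we may assume that $N=D-\Delta'\sim_\bQ0$. Let
  $\mu:(Y_1,\Delta_1)\to(Y,\Delta)$ be a dlt model, and put
  $$D_1=\mu_*^{-1}D+\sum_E\lceil\mult_E\mu^*N\rceil E,\qquad
    \Delta_1'=D_1-\mu^*N,$$
  where $E$ runs over the exceptional divisors. These have coefficient $1$ in
  $\Delta_1$, so $0\le\Delta_1'\le\Delta_1$ and $D_1\sim_\bQ\Delta_1'$. A local
  section $\varphi$ of $\cO_Y(-D)$ satisfies $\operatorname{div}\varphi\ge D\ge
  N$, hence $\operatorname{ord}_E\varphi\ge\lceil\mult_E\mu^*N\rceil$ for all
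  $E$. Thus $\mu_*\cO_{Y_1}(-D_1)=\cO_Y(-D)$.

  Let $h:(Y^\sharp,\Delta^\sharp)\to Y_1$ be given by \eqref{lem:fermat} for
  $D_1$. Then
  $$R^if_*\cO_Y(-D)\cong R^if_*\big(\mu_*R^kh_*\cO_{Y^\sharp}\big).$$
  The pair $(Y^\sharp,\Delta^\sharp)$ defines a crepant log structure on each of
  $Y^\sharp$, $Y_1$, $Y$ and $X$. We saw in (2) that
  $\cO_{Y^\sharp}\in\cC(Y^\sharp)$. Applying \eqref{cor:class}(3) three times,
  we find that $R^if_*\cO_Y(-D)$ is centered for
  $(Y^\sharp,\Delta^\sharp)\to X$. By \eqref{lem:fermat}(3), the centers of this
  structure are centers of $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
  Let $x$ be a closed point. Put $W=W_x$, $\eta=\eta_x$ and
  $c=\dim X-\dim W$. By \eqref{thm:main},
  $$\depth(R^if_*\cO_Y)_x=\dim W+\depth(R^if_*\cO_Y)_\eta
    \qquad\text{for all }i\ge0.$$
  Suppose that $\dim W\ge d$. Then (1) at $x$ is immediate. Since $X$ is normal,
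  $\depth\cO_{X,x}\ge\dim W+\min(2,c)\ge d+2$, which is (2).

  Otherwise $\dim W=d-1$ and $c\ge3$. Then $W$ is not a non-rational center, so
  $(R^if_*\cO_Y)_\eta$ has depth $\ge1$ for $i>0$. This gives (1). For (2) we
  need $\depth\cO_{X,\eta}\ge3$, and we recall the argument of
  \cite{Ale08,Kov11}. Localize at $\eta$. The triangle
  $\cO_X\to Rf_*\cO_Y\to\tau_{\ge1}Rf_*\cO_Y$ gives an exact sequence
  $$H^0_\eta(R^1f_*\cO_Y)\to H^2_\eta(\cO_X)\to H^2_\eta(Rf_*\cO_Y).$$
  We have just seen that the first group is zero. The third is Matlis dual to
  $(R^{c-2}f_*\omega_Y)_\eta$, which vanishes by the Grauert--Riemenschneider
  theorem. So $H^2_\eta(\cO_X)=0$. Together with normality this gives
  $\depth\cO_{X,\eta}\ge3$, and therefore $\depth\cO_{X,x}\ge d+2$.
\end{proof}

\end{document}
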